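\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}_p}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Root Invariants of the Beta Family and the Bredon--L\"offler Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In this paper we bound the root invariants of the divided $\beta$-family at
every prime. The root invariant of a non-zero element $\alpha$ of the $k$-stem
is a non-zero coset $R(\alpha)$ in a higher stem $|R(\alpha)|$. The
Bredon--L\"offler conjecture, as formulated by Bruner and Greenlees \cite{BG},
says that $|R(\alpha)|\le 3k$ when $p=2$ and $k>0$. We prove it for every
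element detected by the $\beta$-family. This follows from a sharper bound,
valid at all primes: the root invariant of an element detected by
$\beta_{i/j,\kappa}$ lies in a stem at most that of $\gamma_{i/j,\kappa}$, up to
an error logarithmic in $k$. This is the bound predicted by the expectation of
Mahowald and Ravenel \cite{MR} that the root invariant carries each Greek letter
family to the next. We do not prove the Bredon--L\"offler conjecture for
arbitrary elements, and we do not identify the cosets $R(\alpha)$.

Earlier work on periodic families concerns heights zero and one. The root
invariants of $p^i$, and of $\alpha_i$ for $p\ge5$, are in \cite{MR, Sad}.
Behrens \cite{Be1} computed filtered root invariants of the $\alpha_{i/j}$ by
formal group methods, and his is the work closest to ours. Quigley \cite{Q}
computed $tmf$-based approximations at $p=2$. At height two one has
$R(\beta_1)=\beta_1^p$ for odd $p$ \cite{Be1} and $2$-primary calculations in
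low stems \cite{Be2, ZZ}. We know of no bound in the literature for the
$\beta$-family as a whole.

We work in the localization of Borel cobordism at an Euler class and keep track
of divisibility by that class, as tom Dieck \cite{tD} and Sinha \cite{Si} do in
equivariant bordism. We also use two classical tools, Adams operations and
Novikov's filtration by powers of the augmentation ideal. The new ingredient is
an estimate for the filtration of primitives, Proposition~\ref{P:prim}. We give
definitions first, then the theorems, and then their proofs.

\section{Definitions}

Fix a prime $p$ and localize all spectra at $p$. Put $q=2p-2$, $d_2=p+1$ and
$d_3=p^2+p+1$. An element of degree $qn$ is said to have \emph{weight} $n$.

Let $\lambda$ be the standard complex character of $C_p$. Let $L_{-N}$ be the
stunted lens spectrum with one cell in each dimension $\ge -N$, so that
$L_{-2\mu}=(S^{-\mu\lambda})_{hC_p}$. For a spectrum $E$ with trivial action
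there is a natural cofiber sequence
\begin{equation}\label{Eq:tate}
(E\wedge S^{-\mu\lambda})^{hC_p}\to E^{tC_p}\to E\wedge\Sigma L_{-2\mu}.
\end{equation}
Taking $E=S^0$ gives compatible maps $\iota\colon S^0\to\Sigma L_{-N}$. By the
theorems of Lin and Gunawardena, a non-zero $\alpha\in\pi_kS^0$ has non-zero
image in $\pi_k\Sigma L_{-N}$ for large $N$. For the least such $N$, its lifts
to the bottom cell form the \emph{root invariant} $R(\alpha)$, and
$|R(\alpha)|=k+N-1$. One gets the same stem using $B\Sigma_p$, since $\iota$
lands in that summand. For $m\ge1$ put $X_m=\Sigma L_{-q(m-1)-1}$. Then
\begin{equation}\label{Eq:crit}
\iota_*\alpha\ne0\text{ in }\pi_kX_m\quad\Longrightarrow\quad
|R(\alpha)|\le k+q(m-1).
\end{equation}

We use the Araki generators of $BP_*$, so that
$[p](e)=\sum^F_{h\ge0}v_he^{p^h}$ with $v_0=p$. Here $e$, of degree $-2$, is the
Euler class of $\lambda$. Put $x=e^{p-1}$, of weight $-1$, and define
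$w\in BP_*[[x]]$ by $[p](e)=e(p+xw)$. Power series rings over graded rings are
taken in the graded sense. Let
$$
A=BP_*[[x]]/(p+xw),\qquad M_m=A[x^{-1}]/x^mA .
$$
We will see that $M_m$ is a $BP_*BP$-comodule, and that the evident map
$\iota\colon BP_*\to M_m$ is a map of comodules. For a comodule $M$ and a fixed
weight $n>0$, write
$$
H^s(M)=\Ext^{s,qn}_{BP_*BP}(BP_*,M).
$$
Let $r=r(n)$ be the $p$-adic valuation of $(p+1)^{(p-1)n}-1$. Thus
$r=1+\nu_p(n)$, except that $r=2+\nu_2(n)$ when $p=2$ and $n$ is even.

The \emph{$\beta$-family} is the image of the double connecting homomorphism
$$
\beta\colon H^0\bigl(BP_*/(p^\infty,v_1^\infty)\bigr)\to H^2(BP_*)
$$
of Miller, Ravenel and Wilson \cite{MRW}. For odd $p$ it is the whole $2$-line
of the Adams--Novikov spectral sequence. For $p=2$ the $2$-line is generated by
it and by the products of $\alpha_1$ with the $1$-line \cite{Sh}.

\begin{definition}
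Let $y\in H^0(BP_*/(p^\infty,v_1^\infty))$ have order $p^\kappa>1$. Write
$p^{\kappa-1}y=g/(pv_1^j)$ with $j\ge1$ and $g\notin(p,v_1)$. The primitives of
$BP_*/(p,v_1)$ are $\F[v_2]$, so $g$ is a unit multiple of some $v_2^i$ modulo
$(p,v_1)$. We say that $y$ has \emph{type} $(i,j,\kappa)$.
\end{definition}

The weight of such a $y$ is $n=d_2i-j$. The usual class $\beta_{i/j,\kappa}$ is
$\beta(y)$ for a $y$ of type $(i,j,\kappa)$. We will not need to know which
types occur. An element detected by $\beta(y)$ lies in the stem $k=qn-2$.

\section{Statements of Theorems}

Our results rest on the following algebraic theorem.

\begin{theorem}\label{T:alg}
Let $y$ have weight $n$ and type $(i,j,\kappa)$, and suppose that $pi>r$. Put
$m=p^2i-pj+r+1$. Then $\iota_*\beta(y)$ is non-zero in $H^2(M_{m-\kappa})$.
\end{theorem}

The condition $pi>r$ can fail only in the $2$-primary stems $2$ and $6$. No
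Adams--Novikov differential for $X_m$ can end on the $2$-line, so the theorem
passes to homotopy.

\begin{theorem}\label{T:main}
Let $\alpha\in\pi_kS^0$ be detected by $\beta(y)$, where $y$ has type
$(i,j,\kappa)$. If $p=2$, assume that $k\ne2,6$. Then
$$
|R(\alpha)|\le q\,(d_3i-d_2j-\kappa+r)-2 .
$$
\end{theorem}

The symbol $\gamma_{i/j,\kappa}$, which comes from the fraction
$v_3^i/(pv_1^\kappa v_2^j)$, belongs to the stem $q(d_3i-d_2j-\kappa)-3$. Our
bound exceeds this by $qr+1$. The excess is $2p-1$ when $p\nmid n$, and it is
$O(\log k)$ in general.

\begin{theorem}\label{T:BL}
Let $p=2$. Every non-zero $\alpha\in\pi_kS^0$ which is detected by the
$\beta$-family satisfies the Bredon--L\"offler inequality $|R(\alpha)|\le3k$.
\end{theorem}

Finally, we determine the rate of growth along periodic families. Let $Z$ be a
finite spectrum of type $2$ with a $v_2$-self-map $v\colon\Sigma^dZ\to Z$. Maps
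$S^{k_0}\to Z$ and $Z\to S^0$ define a \emph{$v_2$-periodic family}
$$
\omega_l\colon S^{k_l}\to\Sigma^{ld}Z\overset{v^l}{\to}Z\to S^0,
\qquad k_l=k_0+ld .
$$

\begin{theorem}\label{T:rate}
Every non-zero $\alpha\in\pi_kS^0$ which is detected by the $\beta$-family
satisfies
$$
|R(\alpha)|<\frac{p^2+p+1}{p+1}\,k+qr .
$$
Those non-zero members of a $v_2$-periodic family which are detected by the
$\beta$-family satisfy
$$
|R(\omega_l)|=\frac{p^2+p+1}{p+1}\,k_l+O(\log k_l).
$$
\end{theorem}

Families with infinitely many such members exist at every prime, by the
periodicity theorem \cite{HS} applied to generalized Moore spectra. So the
slope, which is $7/3$ at $p=2$, is best possible. The lower bound in the second
statement is a formal consequence of the recent equivariant periodicity theorem
of Burklund, Hausmann, Levy and Meier \cite{BHLM}. Nothing else in this paper
depends on that preprint.

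\section{Proofs}

Standard facts about $BP$ may be found in \cite{Ra}.

\subsection{The Homology of Stunted Lens Spectra}

Let $E^s=BP^{\wedge(s+1)}$, oriented by its first factor, and put
$$
A^s=\pi_*E^s[[x]]/(p+xw),\qquad C^s(M_m)=A^s[x^{-1}]/x^mA^s .
$$
A change of orientation multiplies $x$ and $p+xw$ by units. Hence these groups
are natural for ring maps between the $E^s$, for every integer $m$. In
particular $M_m$ is a comodule with cobar complex $C^*(M_m)$.

\begin{proposition}\label{P:hom}
For $m\ge1$, the comodule $BP_*X_m$ is concentrated in even degrees. Its summand
in degrees divisible by $q$ is $M_m$, and $\iota\colon S^0\to X_m$ induces
$\iota\colon BP_*\to M_m$.
\end{proposition}

\begin{proof}
Take $E=E^s$ and $\mu=(p-1)(m-1)+1$ in (\ref{Eq:tate}). The homotopy of the first
term is free over $E_*[[e]]/([p](e))$ on a Thom class $U$, which maps to $e^\mu$
in $\pi_*E^{tC_p}=E_*((e))/([p](e))$. Since $E_*$ is torsion free, the kernel
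of this map is the free $E_*$-module on $([p](e)/e)U$, the transfer of a
generator. So the even part of $E_*\Sigma L_{-2\mu}$ is the cokernel, and the
odd part is free on the bottom cell. Collapsing that cell gives $X_m$, so
$E_*X_m$ is the cokernel. In degrees divisible by $q$ only powers of $x$ occur,
and we get $C^s(M_m)$. The identification is natural for ring maps.
\end{proof}

\begin{lemma}\label{L:exp}
The groups $H^s(M_m)$ are annihilated by $p^r$.
\end{lemma}

\begin{proof}
Put $\ell=p+1$, and let $\psi\colon BP\to BP$ be the Adams operation which sends
the orientation $e$ to $\ell^{-1}[\ell](e)$. The ring map $\psi^{\wedge(s+1)}$
acts on $\pi_{2a}E^s$ by $\ell^a$. Modulo $[p](e)$ we have $[\ell](e)=e$, so this
map sends $x$ to $\ell^{-(p-1)}x$. It therefore acts on the weight $n$ part of
$C^s(M_m)$ as multiplication by $\ell^{(p-1)n}$.

On the other hand, the maps $\psi^{\wedge(s+1)}$ are cosimplicially homotopic to
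the identity. The homotopy consists of the ring maps $E^{s+1}\to E^s$ which
apply $\psi$ to the first $a$ factors and then multiply factors $a$ and $a+1$.
Thus $\ell^{(p-1)n}-1$ acts as zero on cohomology.
\end{proof}

\subsection{The Filtration of Primitives}

Let $I=(p,v_1,v_2,\dots)$. Let $F^\sigma A^s$ consist of the classes of series
with all coefficients in $I^\sigma\pi_*E^s$. Give $x^{-1}$ filtration zero, and
give quotients the quotient filtration. The ideal $I$ is invariant, so the cobar
differential $d$ preserves the filtration.

The associated graded of $BP_*[[x]]$ is the domain $\F[v_0,v_1,\dots][[x]]$, and
the leading form of $p+xw$ is
$$
v_0+x\,(v_1+v_2x^p+v_3x^{p^2+p}+\cdots).
$$
Hence $\gr A=\F[v_1,v_2,\dots][[x]]$ and $\gr M_m=(\gr A)[x^{-1}]/x^m\gr A$. Each
$x^{-a}A/x^mA$ is finite in each weight, with finite filtration, so every
non-zero element of $M_m$ has a leading form. In $\gr A$ we have
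$v_0\equiv-xv_1$ modulo $x^2$, so $v_0\colon\gr M_{m-1}\to\gr M_m$ is injective.
The same statements hold for $C^s(M_m)$. We obtain exact sequences of comodules
\begin{equation}\label{Eq:ses}
0\to M_{m-a}\overset{p^a}{\to}M_m\to M_m/p^a\to0 .
\end{equation}
The first map raises the filtration of each non-zero cochain by exactly $a$, and
$\gr(M_m/p^a)=(\gr M_m)/v_0^a$.

Put $\ol A=A/(w)$ and $\ol M_m=M_m/p=\ol A[x^{-1}]/x^m\ol A$. The relation
$v_1e^p+_Fv_2e^{p^2}+_F\cdots=0$ shows that in $\ol A$
\begin{equation}\label{Eq:v1}
v_1=-x^pu,\qquad\text{where $u\in F^1\ol A$ and $u\equiv v_2$ modulo $x$.}
\end{equation}
Thus $\ol A=\F[u,v_3,v_4,\dots][[x]]$, filtered by total degree in
$u,v_3,v_4,\dots$. The same relation shows that in $\ol A/(u)$
\begin{equation}\label{Eq:v2}
v_2=-v_3x^{p^2}+(\text{higher powers of }x).
\end{equation}
Since $v_1$ is invariant modulo $p$, the right unit sends $u$ to a unit multiple
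of $u$. We may therefore form the filtered comodule
$$
Q_m=\ol M_m[u^{-1}]\supset\ol M_m .
$$
It has a basis of monomials $x^lu^av_3^{a_3}v_4^{a_4}\cdots$ with $l<m$,
$a\in{\mathbb Z}$ and $a_h\ge0$. The filtration of an element is the least value
of $a+a_3+a_4+\cdots$ among its monomials.

To describe the coaction on $\gr Q_m$, consider the additive series
$$
v(T)=\sum_{h\ge1}v_hT^{p^h},\qquad t(T)=T+\sum_{h\ge1}t_hT^{p^h}.
$$
In the associated graded we have $v(e)=0$ and $u=v_2+v_3x^{p^2}+\cdots$. The
standard formula $\eta_R(v_h)\equiv\sum_av_at_{h-a}^{p^a}$ modulo $I^2$ says that
$\eta_R$ sends $v$ to $v\circ t$. The formal group law is additive modulo $I$, so
$\eta_R$ sends $e$ to $t^{-1}(e)$. Regard an element $\xi$ of $\gr Q_m$ as a
function of $e$ and $v$. Then $\xi$ is primitive exactly when
\begin{equation}\label{Eq:inv}
\xi\bigl(t^{-1}(e),\,v\circ t\bigr)\equiv\xi(e,v)\pmod{x^m}.
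\end{equation}

\begin{proposition}\label{P:prim}
If $\gr^\sigma Q_m$ contains a non-zero primitive of weight $n$, then
$$
\sigma\ge\min\{n,\ m-(p-1)n\}.
$$
\end{proposition}

\begin{proof}
Let $\xi$ be such a primitive, and suppose that $\sigma<n$. Put
$\varphi_e(T)=T^p-e^{p-1}T$. We specialize (\ref{Eq:inv}) by setting $u=1$ and
$v_3=v_4=\cdots=0$, that is, by taking $v=\varphi_e^p$. The only monomial of
$\xi$ which can survive is $x^lu^\sigma$, where $l=(p+1)\sigma-n$. So the
right-hand side becomes $cx^l$ for some $c\in\F$.

We first show that $c\ne0$. Let $x^a\xi_a(u,v_3,v_4,\dots)$ be the part of $\xi$
of lowest order in $x$, so that $a<m$. Modulo $x$ we have
$\varphi_e^p\circ t=t(T)^{p^2}$. Hence the left-hand side of (\ref{Eq:inv})
begins with $x^a\xi_a(1,t_1^{p^2},t_2^{p^2},\dots)$. This is non-zero because
$\xi_a$ is non-zero and homogeneous. So $c\ne0$ and $l<m$.

Next we specialize the $t_h$ to elements of $\F[[e]]$. Put
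$$
e'=e+e^{p+1},\qquad x'=(e')^{p-1}=(1+\varepsilon)x .
$$
The series $\varepsilon=(1+e^p)^{p-1}-1$ has order $p$ in $e$. Define
$\theta(T)=T+\sum_{h\ge1}\theta_hT^{p^h}$ by
$$
\theta_1=-\varepsilon/x',\qquad\theta_{h+1}=\theta_h^p/x' .
$$
By induction each $\theta_h$ has order one in $e$, so it lies in $\F[[e]]$.
Comparing coefficients gives
$$
\varphi_{e'}(\theta(T))=(1+\varepsilon)\,\varphi_e(T).
$$
Thus $\theta(e)$ is a root of $\varphi_{e'}$, and so lies in $\F e'$. It is
congruent to $e$ modulo $e^2$, so $\theta(e)=e'$. Taking $t=\theta^{-1}$, we get
$$
t^{-1}(e)=e',\qquad\varphi_e^p\circ t=(1+\varepsilon)^{-p}\varphi_{e'}^p .
$$
As $\xi$ is homogeneous of degree $\sigma$ in $v$, the left-hand side of
(\ref{Eq:inv}) becomes
$$
c\,(1+\varepsilon)^{-p\sigma}(x')^l=c\,x^l(1+\varepsilon)^{\sigma-n}.
$$
Therefore $(1+\varepsilon)^{n-\sigma}-1$ is divisible by $x^{m-l}$. Its order in
$e$ is $p^{1+\nu_p(n-\sigma)}$, which is at most $p(n-\sigma)$. Hence
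$m-l\le p(n-\sigma)$, and this says that $m\le(p-1)n+\sigma$.
\end{proof}

The same estimate holds modulo any power of $p$, with no loss.

\begin{corollary}\label{C:prim}
For $a\ge1$, every element of $H^0(M_m/p^a)$ has filtration at least
$\min\{n,\ m-(p-1)n\}$.
\end{corollary}

\begin{proof}
Let $z$ be a non-zero primitive of filtration $\sigma$. Its leading form is a
non-zero primitive of $(\gr M_m)/v_0^a$. Let $v_0^b$, with $b<a$, be the highest
power of $v_0$ which divides it. Multiplication by $v_0^b$ is an isomorphism of
comodules
$$
\gr\ol M_{m-b}\cong v_0^b\gr M_m/v_0^{b+1}\gr M_m .
$$
So $\gr\ol M_{m-b}\subset\gr Q_{m-b}$ has a non-zero primitive of weight $n$ and
filtration $\sigma-b$. By Proposition~\ref{P:prim},
$\sigma-b\ge\min\{n,\ m-b-(p-1)n\}$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{T:alg}]
The map $p^{\kappa-1}\colon M_{m-\kappa}\to M_{m-1}$ carries $\iota_*\beta(y)$ to
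$\iota_*\beta(p^{\kappa-1}y)$. We may therefore assume that $\kappa=1$ and
$y=g/(pv_1^j)$. Let $c\in H^1(BP_*/p)$ be the class of the cocycle $d(g/v_1^j)$.
Up to sign, $\beta(y)$ is the Bockstein of $c$. Put $\sigma=i-j$. Since
$n=(p+1)i-j$, we have
\begin{equation}\label{Eq:num}
m-(p-1)n=\sigma+r+1,\qquad n=\sigma+pi\ge\sigma+r+1 .
\end{equation}

Suppose that $\iota_*\beta(y)=0$ in $H^2(M_{m-1})$. The sequence
$BP_*\overset{p}{\to}BP_*\to BP_*/p$ maps to (\ref{Eq:ses}) with $a=1$. So
$\iota_*c\in H^1(\ol M_m)$ is the reduction of a class $b\in H^1(M_m)$. Let $b'$
be the projection of $b$ to $H^1(M_{m-r})$.

We show that $b'$ has a representative of high filtration. The projection
$M_m\to M_{m-r}$ followed by $p^r\colon M_{m-r}\to M_m$ is multiplication by
$p^r$, which kills $b$ by Lemma~\ref{L:exp}. By (\ref{Eq:ses}) with $a=r$, the
class $b'$ is the Bockstein of some $z\in H^0(M_m/p^r)$. By
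Corollary~\ref{C:prim} and (\ref{Eq:num}), $z$ lifts to an element $\tilde z$ of
$F^{\sigma+r+1}M_m$. So $b'$ is represented by the cocycle $d\tilde z/p^r$, which
lies in $F^{\sigma+1}C^1(M_{m-r})$.

Modulo $p$, this cocycle and $d(g/v_1^j)$ represent the same class in
$H^1(\ol M_{m-r})$. By (\ref{Eq:v1}), the fraction $g/v_1^j$ defines an element
of $Q_{m-r}$. We conclude that there is an $h\in\ol M_{m-r}$ for which
$$
\xi=g/v_1^j-h\in Q_{m-r}\qquad\text{satisfies}\qquad d\xi\in F^{\sigma+1}.
$$

Now $g/v_1^j=\pm x^{-pj}u^{-j}g$. Modulo $u$, the element $g$ is a unit multiple
of $v_2^i$. By (\ref{Eq:v2}), the monomial
$$
x^{p^2i-pj}\,u^{-j}\,v_3^i
$$
occurs in $g/v_1^j$ with non-zero coefficient. It is non-zero in $Q_{m-r}$,
because $p^2i-pj=m-r-1$. It does not occur in $h$, which involves no negative
powers of $u$. Hence the filtration of $\xi$ is at most $i-j=\sigma$.

Since $d\xi\in F^{\sigma+1}$, the leading form of $\xi$ is a non-zero primitive
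of $\gr Q_{m-r}$. By Proposition~\ref{P:prim} and (\ref{Eq:num}), its filtration
is at least
$$
\min\{n,\ m-r-(p-1)n\}=\sigma+1 .
$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first check that $pi>r$. From $(p+1)i=n+j$ we get $i\ge1$ and
$pi>pn/(p+1)$. Let $\nu=\nu_p(n)$. If $p$ is odd, then either $\nu\le1$ and
$r\le2<p$, or $\nu\ge2$ and $r=\nu+1<\frac34\cdot3^\nu<pi$. If $p=2$ and $n$ is
odd, then $r=1$. If $p=2$ and $n\ge6$ is even, then $r=2+\nu\le2n/3<2i$. The
remaining cases, $p=2$ and $n=2,4$, are the excluded stems.

Let $m$ be as in Theorem~\ref{T:alg}. The class $\iota_*\beta(y)$ is non-zero in
$H^2(M_{m-\kappa})$. This forces $m-\kappa\ge1$, since otherwise $\iota$ is zero.
By Proposition~\ref{P:hom}, the class is non-zero on the $2$-line of the
Adams--Novikov spectral sequence for $X_{m-\kappa}$. The only differential which
can end on that line is $d_2$, and it vanishes because $BP_*X_{m-\kappa}$ is
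even. Hence $\iota_*\alpha\ne0$ in $\pi_kX_{m-\kappa}$. By (\ref{Eq:crit}),
$$
|R(\alpha)|\le qn-2+q(m-\kappa-1)=q(d_3i-d_2j-\kappa+r)-2 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BL}]
The only non-zero elements in stems $2$ and $6$ are $\eta^2$ and $\nu^2$. Their
root invariants lie in stems $6$ and $14$ \cite{MR}. In the other stems,
$k=2(3i-j)-2$, and Theorem~\ref{T:main} gives
$$
3k-|R(\alpha)|\ge4i+2\kappa-2r-4\ge2(2i-r-1).
$$
This is non-negative because $2i>r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
The first inequality holds for $\eta^2$ and $\nu^2$ by the values just quoted. In
the other cases, note that $d_3i-d_2j=(d_3n-pj)/d_2$ and $qn=k+2$. Since
$j,\kappa\ge1$, Theorem~\ref{T:main} gives
$$
|R(\alpha)|\le\frac{d_3}{d_2}\,k+\frac{2p}{p+1}+q(r-1)<\frac{d_3}{d_2}\,k+qr .
$$

We have $r=O(\log k)$, so it remains to show that
$|R(\omega_l)|\ge(d_3/d_2)k_l-O(1)$. Write $\Phi$ for geometric fixed points. We
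use two facts about a finite $C_p$-spectrum $X$ for which $\Phi X$ has type $2$.
\begin{itemize}
\item The underlying type of $X$ is at most $3$, and the value $3$ occurs
(\cite{BS}; see also \cite[Theorem~1.3]{BHLM}).
\item If the underlying type is $3$, there is a map $f\colon S^V\wedge X\to X$
such that $\Phi f$ is a $v_2$-self-map. Here $V$ is a positive multiple of
$p^2\rho-{\mathbb C}$, and $\rho$ is the complex regular representation
\cite[Example~9.6]{BHLM}.
\end{itemize}

Choose $Y$ of underlying type $3$ with $\Phi Y$ of type $2$, and let $J\to S^0$
be the fiber of the unit of $Y\wedge DY$. Consider the finite spectra whose smash
product with some smash power of $\Phi J\to S^0$ is a null map. They form a thick
subcategory containing $\Phi Y$, and hence containing $Z$ \cite{HS}. Give $Z$ the
trivial action, and let $X$ be its smash product with the cofiber of
$J^{\wedge a}\to S^0$, for large $a$. Then $Z$ is a retract of $\Phi X$, and $X$
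lies in the thick ideal generated by $Y$. So $\Phi X$ has type $2$ and $X$ has
underlying type $3$.

Let $f$ be as above. After replacing $f$ by an iterate, we may assume by
\cite{HS} that the inclusion $Z\to\Phi X$ intertwines $\Phi f$ with some iterate
$v^c$. We have $S^V\simeq S^{cd+\mu\lambda}$ after localizing at $p$, and
$cd+2\mu=(d_3/d_2)cd$.

For $0\le l<c$ and $b\ge0$, the element $\omega_{l+cb}$ is the composite of
$(\Phi f)^b$ with suspensions of two maps which do not depend on $b$. On maps
between finite $C_p$-spectra, $\Phi$ is localization at the Euler class
$S^0\to S^\lambda$. So each of these two maps lifts equivariantly once its source
is smashed with $S^{-\mu_0\lambda}$, for a fixed $\mu_0$. Writing $k=k_{l+cb}$, we
find that $\omega_{l+cb}$ is induced on geometric fixed points by a map
$$
S^{k+(b\mu-2\mu_0)\lambda}\to S^0 .
$$
By (\ref{Eq:tate}), it vanishes in $\Sigma L_{-2(b\mu-2\mu_0)}$. If it is
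non-zero, then
$$
|R(\omega_{l+cb})|\ge k+2b\mu-4\mu_0=\frac{d_3}{d_2}\,k-O(1).\qedhere
$$
\end{proof}

\end{document}
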